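\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{THEO}{Theorem}[section]
\newtheorem{CORO}[THEO]{Corollary}
\newtheorem{LEMM}[THEO]{Lemma}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\rto}{\longrightarrow}

\title[On continuous images of Radon-Nikod\'ym compact spaces]{On continuous images of Radon-Nikod\'ym compact spaces: a short counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46B22, 46B50, 54G20}
\keywords{Radon-Nikod\'ym compact, weakly Radon-Nikod\'ym compact, scattered compact, continuous image}

\begin{document}

\begin{abstract}
A theorem of Mart\'inez-Cervantes says that a continuous image of a Radon-Nikod\'ym compact space may fail to be weakly Radon-Nikod\'ym. We give a short proof, in which the domain is the product of a scattered compact space and a metrizable one, and the map is given by one formula. As a by-product, we show that unions and closed convex hulls can fail in the same way.
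\end{abstract}

\maketitle

The \textbf{Radon-Nikod\'ym} (RN) compact spaces of I.~Namioka \cite{Nam} are, up to homeomorphism, the weak$^\ast$-compact sets in dual Banach spaces with the Radon-Nikod\'ym property. Allowing the dual of any Banach space without copies of $\ell_1$ gives the larger class of \textbf{weakly Radon-Nikod\'ym} (WRN) compact spaces, introduced by E.~Glasner and M.~Megrelishvili in \cite{GM1}.

In \cite{AK}, A.~Avil\'es and P.~Koszmider settled a problem of Namioka by mapping a RN compact space onto one which is not RN. In \cite[Section~1]{MC}, G.~Mart\'inez-Cervantes adapted their construction so that the image is not even WRN, answering a question from \cite{GM2}. More recently, A.~Mart\'inez-Celis and A.~Morawski \cite{MM} used the same scheme to obtain a non-RN image of weight $\aleph_1$ from a parametrized diamond. In these works one starts from a scattered space with a guessing property, obtained in ZFC from Bernstein sets and a recursion of length $\mathfrak c$. Its isolated points are replaced by Cantor sets, and a resolution is performed at the points of the next level. To see that the resulting domain is RN, one builds a Reznichenko metric and applies theorems of Namioka \cite{Nam2} and Arvanitakis \cite{Arv} on quasi RN spaces.

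In this note we prove the theorem of Mart\'inez-Cervantes, in ZFC, without resolutions, quasi RN spaces or Bernstein sets. We keep two ideas from \cite{AK}: a scattered space whose convergent sequences guess colourings, and the comparison of the ends of an interval through finer and finer subdivisions. As in \cite{MC}, the colouring records an estimate which is uniform over a family of functions. The new point is that one continuous function on a fixed metrizable space can take care of all the subdivisions. The domain is then a plain product, and the image fails to be WRN because a sum telescopes. Apart from textbook facts, we use only Namioka's metric description of RN spaces and Rosenthal's $\ell_1$-theorem.

The whole proof is in the first section. In the second section we apply the example to unions and convex hulls of RN compact spaces.

\section{A RN product with a quotient which is not WRN}

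\subsection{The spaces $\LL_0$, $\LL_1$ and the map $\pi$}

Compact spaces are Hausdorff, Banach spaces are real and $\N=\{1,2,\dots\}$. The sets $\Delta=\{0,1\}^\N$ and $P=\N^\N$ carry their product topologies.

The following lemma plays the role of the basic spaces of \cite{AK}. Its proof is the familiar diagonalization along a branch of a tree, as in Shelah's black boxes; for ladders on trees as a substitute for $\diamondsuit$, see \cite{Sou}.

\begin{LEMM}\label{guess}
There are a set $A$, a family $(C_x)_{x\in B}$ of countably infinite subsets of $A$ with pairwise finite intersections, and points $\psi_x\in P$, $x\in B$, with the following property. For every $c:A\rto P$ there is $x\in B$ such that $c(a_n)\to\psi_x$, where $(a_n)$ enumerates $C_x$ without repetitions.
\end{LEMM}

\begin{proof}
Let $A$ be the set of all functions from a countable ordinal to $P$. Let $B$ consist of those $x:\delta\rto P$ in $A$ for which there are ordinals $\alpha_1<\alpha_2<\cdots$ with supremum $\delta$ such that $(x(\alpha_n))$ converges in $P$. For each $x\in B$ fix one such sequence $(\alpha^x_n)$ and put
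$$C_x=\{x|_{\alpha^x_n}:n\in\N\},\qquad \psi_x=\lim_n x(\alpha^x_n).$$
The union of any infinite subset of $C_x$ is the function $x$. Hence $C_x\cap C_{x'}$ is finite when $x\neq x'$.

Given $c$, define $b:\omega_1\rto P$ recursively by $b(\alpha)=c(b|_\alpha)$. As $P$ is second countable, it has a point $p$ such that $b^{-1}(V)$ is uncountable for every neighbourhood $V$ of $p$. So there are $\alpha_1<\alpha_2<\cdots$ with $b(\alpha_n)\to p$, and the restriction $x$ of $b$ to $\sup_n\alpha_n$ belongs to $B$. For this $x$ we have $c(x|_{\alpha^x_n})=x(\alpha^x_n)\to\psi_x$.
\end{proof}

From now on we regard $B$ as an index set disjoint from $A$, and write $U_x=C_x\cup\{x\}$. Give $A\cup B$ the usual topology of an almost disjoint family: the points of $A$ are isolated, and the basic neighbourhoods of $x\in B$ are the sets $U_x\setminus E$ with $E\subset A$ finite. This space is Hausdorff and locally compact. Let $S$ be its one-point compactification. Each $U_x$ is clopen in $S$, and $S$ is scattered because the points of $A$ are isolated in $S$ and those of $B$ are isolated in $S\setminus A$.

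Let $\N\cup\{\infty\}$ be the one-point compactification of $\N$, and consider the compact metrizable space
$$M=[0,1]\times(\N\cup\{\infty\})\times\Delta .$$
For $p\in P$ define $g_p:M\rto[0,2]$ by
$$g_p(u,m,z)=u+\frac{z_{p(m)}}{m}\quad(m\in\N),\qquad g_p(u,\infty,z)=u .$$
This function is continuous, since on the $m$-th slice the added term is continuous and at most $1/m$. Finally, put $\LL_0=S\times M$, define a continuous map $\pi:\LL_0\rto[0,2]^B$ by
$$\pi(s,y)=\bigl(1_{U_x}(s)\,g_{\psi_x}(y)\bigr)_{x\in B},$$
and let $\LL_1=\pi(\LL_0)$. Write $e_x$ for the $x$-th unit vector of $\R^B$. A point $x\in B$ lies in $U_{x'}$ only for $x'=x$, so
\begin{equation}\label{segment}
\pi(x,y)=g_{\psi_x}(y)\,e_x\qquad(x\in B,\ y\in M).
\end{equation}

\subsection{The domain is RN}

A pseudometric \emph{fragments} a space if every nonempty subset has nonempty relatively open subsets of arbitrarily small diameter.

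\begin{THEO}[\cite{Nam}]\label{namioka}
A compact space is RN if and only if some lower semicontinuous metric fragments it.
\end{THEO}

The next fact is well known. It shows that $\LL_0$ is RN.

\begin{LEMM}\label{product}
The product of a scattered compact space $S$ and a compact metric space $(M,\rho)$ is RN.
\end{LEMM}

\begin{proof}
The sum of the discrete metric of $S$ and $\rho$ is a metric on $S\times M$. It is lower semicontinuous because the diagonal of $S$ is closed. Given a nonempty $Y\subset S\times M$, choose $(s,y)\in Y$ with $s$ isolated in the projection of $Y$ to $S$. Then $\{(s,y')\in Y:\rho(y,y')<\varepsilon\}$ is nonempty, open in $Y$, and of diameter at most $2\varepsilon$.
\end{proof}

\subsection{The image is not WRN}

\begin{THEO}[\cite{Ros}]\label{rosenthal}
In a Banach space without isomorphic copies of $\ell_1$, every bounded sequence has a weakly Cauchy subsequence.
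\end{THEO}

\begin{THEO}\label{main}
The continuous image $\LL_1$ of the RN compact space $\LL_0$ is not WRN.
\end{THEO}

\begin{proof}
Assume that $\LL_1$ embeds in $(X^\ast,w^\ast)$, where $X$ contains no copy of $\ell_1$. The unit ball of $X$ gives a uniformly bounded family $F$ of continuous functions on $\LL_1$ which separates points. By Theorem~\ref{rosenthal}, every sequence in $F$ has a pointwise convergent subsequence.

Let $\lambda$ be the fair coin-tossing measure on $\Delta$. The functions $r_k(z)=2z_k-1$ are orthonormal in $L_2(\lambda)$. For $f\in F$, $s\in S$ and $m,k\in\N$, put
$$I_{m,k}(f,s)=\int_\Delta r_k(z)\sum_{j=0}^{m-1}f\bigl(\pi(s,\tfrac jm,m,z)\bigr)\,d\lambda(z).$$

We claim that for all $a\in A$ and $m\in\N$ there is $k\in\N$ such that
\begin{equation}\label{small}
|I_{m,k}(f,a)|\leq\frac1m\quad\text{for every }f\in F.
\end{equation}
If not, choose for each $k$ some $f_k\in F$ violating this inequality, and let $H_k(z)$ be the sum appearing in $I_{m,k}(f_k,a)$. Along a subsequence, $H_k$ converges pointwise and boundedly to a Borel function $H$. Now
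$$\frac1m<\Bigl|\int r_kH_k\,d\lambda\Bigr|\leq\int|H_k-H|\,d\lambda+\Bigl|\int r_kH\,d\lambda\Bigr| ,$$
and along that subsequence the right side tends to $0$, by dominated convergence and Bessel's inequality. This proves the claim.

Define $c:A\rto P$ by letting $c(a)(m)$ be the least $k$ satisfying \eqref{small}. Take $x$ and $(a_n)$ from Lemma~\ref{guess}. Fix $f\in F$ and $m\in\N$, and let $k=\psi_x(m)$. For all large $n$ we have $c(a_n)(m)=k$, and therefore $|I_{m,k}(f,a_n)|\leq 1/m$. Since $a_n\to x$ in $S$, dominated convergence gives
$$|I_{m,k}(f,x)|\leq\frac1m .$$
On the other hand, \eqref{segment} says that $\pi(x,\frac jm,m,z)=\frac{j+z_k}{m}\,e_x$. Hence
$$I_{m,k}(f,x)=\frac12\sum_{j=0}^{m-1}\Bigl(f\bigl(\tfrac{j+1}{m}e_x\bigr)-f\bigl(\tfrac jm e_x\bigr)\Bigr)=\frac{f(e_x)-f(0)}2 .$$
Letting $m\to\infty$, we get $f(e_x)=f(0)$ for every $f\in F$. This is impossible, as $0$ and $e_x$ are distinct points of $\LL_1$.
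\end{proof}

As in \cite{AK,MC}, the domain can be taken zero-dimensional and of weight $\mathfrak c$. Indeed, $M$ is a continuous image of $\Delta$, so $\LL_1$ is a continuous image of $S\times\Delta$. This space is RN by Lemma~\ref{product}, and $|B|\leq|A|=\mathfrak c$.

\section{Unions and convex hulls of RN compact spaces}

The introduction of \cite{AK} asks for counterexamples to two special cases of the continuous image problem: the union of two RN compact spaces, and the convex hull of one (see also \cite{AKal}). We know of no earlier answer. Both are obtained by separating the even and the odd terms of the telescoping sum.

\begin{THEO}\label{union}
There are RN compact sets $K_0,K_1\subset\LL_1$, both containing $0$, whose union is not WRN.
\end{THEO}

\begin{proof}
For $i\in\{0,1\}$ let $M_i$ be the closed subset of $M$ formed by the points $(u,\infty,z)$ and the points $(j4^{-l},4^l,z)$ with $l\in\N$, $0\leq j<4^l$ and $j\equiv i\pmod 2$. Put $K_i=\pi(S\times M_i)$, so that $0\in K_i\subset[0,1]^B$. If $m$ runs only through the powers of $4$, the proof of Theorem~\ref{main} evaluates functions only at points of $K_0\cup K_1$. So this union is not WRN.

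Fix $i$. For $n\in\N$ let $h_n:[0,1]\rto[0,1]$ be the distribution function of $\xi=\sum_l\xi_l4^{-l}$, where the digits $\xi_l$ are independent, uniform on $\{0,1,2,3\}$ for $l\leq n$, and uniform on $\{1-i,3-i\}$ for $l>n$. As $\xi$ has no atoms, $h_n$ is continuous. It is nondecreasing and fixes the multiples of $4^{-n}$, so $h_n(0)=0$ and $h_n(t)\to t$ for every $t$. If $l>n$ and $j\equiv i\pmod 2$, the parity of $\xi_l$ keeps $\xi$ out of the interval $(j4^{-l},(j+1)4^{-l})$, so $h_n$ takes the same value at its two ends. Consequently, the restriction of $h_n\circ g_p$ to $M_i$ depends only on $n$ and $p(4),\dots,p(4^n)$.

We can therefore list all these restrictions in a sequence $(\varphi_k)$. Choose $k(n,x)$ with $h_n\circ g_{\psi_x}=\varphi_{k(n,x)}$ on $M_i$. The formula
$$d(v,w)=\sup_{n\in\N,\ x\in B}\frac{|h_n(v_x)-h_n(w_x)|}{k(n,x)}$$
defines a lower semicontinuous metric on $K_i$. For $s\in S$ and $y,y'\in M_i$,
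$$d\bigl(\pi(s,y),\pi(s,y')\bigr)\leq\sup_k\frac{|\varphi_k(y)-\varphi_k(y')|}{k},$$
and the right side is a continuous pseudometric on $M_i$. As in Lemma~\ref{product}, it follows that $d(\pi(\cdot),\pi(\cdot))$ fragments $S\times M_i$.

A standard argument from \cite{Nam} now shows that $d$ fragments $K_i$. It is enough to consider a nonempty closed set $Y\subset K_i$. Take a minimal closed set $Z\subset S\times M_i$ with $\pi(Z)=Y$, and a nonempty relatively open $V\subset Z$ such that $\pi(V)$ has $d$-diameter less than $\varepsilon$. Then $Y\setminus\pi(Z\setminus V)$ is open in $Y$, contained in $\pi(V)$, and nonempty by minimality. By Theorem~\ref{namioka}, $K_i$ is RN.
\end{proof}

\begin{CORO}
There is a RN compact subset of a locally convex space whose closed convex hull is compact and not WRN.
\end{CORO}

\begin{proof}
The set $(K_0\times\{0\})\cup(K_1\times\{1\})\subset\R^B\times\R$ is RN, being a topological sum of two RN compact spaces. Its closed convex hull lies in $[0,1]^B\times[0,1]$, so it is compact. Since $0\in K_0\cap K_1$, the hull contains $\frac12(K_0\cup K_1)\times\{\frac12\}$, which is not WRN by Theorem~\ref{union}. Closed subspaces of WRN compact spaces are WRN, so the hull is not WRN.
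\end{proof}

\end{document}
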